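# Generic instantaneous loss of Zygmund regularity for the 2D Euler equations in all critical Besov spaces with $q>1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct compactly supported data for the two-dimensional Euler equations that lie simultaneously in all critical Besov spaces $B^{1+2/p}_{p,q}$ with $1\le p\le\infty$ and $q>1$. The solution is global and unique in Yudovich's class, but lies outside the largest critical space $B^1_{\infty,\infty}$ at every time $t\neq0$. In particular, $H^1$ vorticity can leave BMO instantly and permanently. For Baire generic data the loss occurs in every open set, and every continuous function of one variable appears as a blow-up limit of the vorticity. For continuous vorticity we prove the optimal analogue: the velocity leaves every $B^1_{\infty,r}$ with $r<\infty$.

## 1. Introduction

We consider the Euler equations on $\mathbb R^2=\mathbb C$,
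$$\partial_tu+u\cdot\nabla u+\nabla\pi=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0,$$
with vorticity $\omega=\operatorname{curl}u$. The critical velocity spaces $B^{1+2/p}_{p,q}$ increase with $p$ and $q$, from $B^3_{1,1}$ to the Zygmund class $B^1_{\infty,\infty}$.

### 1.1 Previous results

**The case $q=1$.** Existence and uniqueness are due to Vishik [Vi] for $1<p<\infty$ and to Pak and Park [PP] for $p=\infty$. Danchin and Jeong [DJ] proved global persistence of $W^{2,1}$ vorticity.

Misiołek and Yoneda [MY] asserted that the solution map is discontinuous in $B^1_{\infty,1}$. That assertion does not hold: Guo, Li and Yin [GLY] proved Hadamard well-posedness in this space. (The argument of [MY] lets $p\downarrow2$, and the Kato–Ponce bound it invokes is not uniform in that limit.) Ill-posedness must therefore be sought beyond $B^1_{\infty,1}$. Strong ill-posedness in $B^1_{\infty,q}$ was explicitly left open in [MY].

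**The case $q>1$.** The strongest results I know of are the following.

* Bourgain and Li [BL] constructed data in $B^{1+2/p}_{p,q}$, for $1<p<\infty$ and $q>1$, whose solution is not essentially bounded in that same space on any interval $(0,T)$. Elgindi and Jeong [EJ] gave a simpler proof for $H^2$. For $C^1$, see [BL2, EM].
* Shikh Khalil proved norm inflation from $B^1_{\infty,q}$ to $B^1_{\infty,q}$ for $1<q<\infty$ [SK1], and from BMO vorticity to BMO vorticity [SK2]. These theorems concern families of data and a supremum over short times.
* In three dimensions, loss of Zygmund regularity is known from shear flows with vortex stretching [BT].

### 1.2 New results

Let $\mathcal D(O)$ denote the smooth divergence-free fields with compact support in an open set $O$. Fix any positive sequence $\kappa_j\to0$, converging as slowly as desired, and put
$$\|u\|_\kappa=\sum_{j\ge-1}\kappa_j2^{3j}\|\Delta_ju\|_{L^1}.$$
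We enlarge $\kappa$, if necessary, so that $\kappa_j\ge1/\log(j+4)$.

Let $\mathcal X(O)$ be the closure of $\mathcal D(O)$ in the Fréchet space defined by the norms
$$\|u\|_\kappa\qquad\text{and}\qquad\|u\|_{B^3_{1,q}}\quad(q>1).$$
Define $\mathcal X^c(O)$ in the same way, adding $\|\operatorname{curl}u\|_{L^\infty}$ to the list. We omit $O$ when $O=\mathbb R^2$.

The space $\mathcal X$ embeds in every $B^{1+2/p}_{p,q}$ with $1\le p\le\infty$ and $q>1$. In particular $\omega_0\in H^1\subset\mathrm{VMO}$ for $u_0\in\mathcal X$. Bernstein's inequality also gives
$$\|\omega_0\|_{L^p}\le C\|u_0\|_\kappa\sup_j2^{-2j/p}\log(j+4)\le C\|u_0\|_\kappa\log p\qquad(p\ge2).$$
By Yudovich's theorem ([Yu], and [Ke] for the plane), such a datum has exactly one global finite-energy solution with $\sup_t\|\omega(t)\|_{L^p}=O(\log p)$. This solution conserves energy.

More generally, an *admissible solution* is a weak solution on a time interval containing $0$ that is weakly continuous in $L^2$ and satisfies $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$.

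Let $\mathbb D$ be the unit disc. Call a distribution $\omega$ **universal** in an open set $U$ if, for every $F\in C([-1,1])$, there are $P_n\in\mathbb C$ and $\rho_n\in\mathbb C\setminus\{0\}$ such that $\rho_n\to0$, $P_n+\rho_n\mathbb D\subset U$, and
$$\omega(P_n+\rho_n\xi)\longrightarrow F(\xi_2)\quad\text{in }H^{-1}(\mathbb D).$$
Besov spaces on $U$ are defined by restriction.

**Theorem A.**

1. *Let $\mathcal Y$ be a Fréchet space with continuous embeddings $\mathcal X\subset\mathcal Y\subset L^2$, in which $\mathcal D$ is dense. For $u_0$ in a residual subset of $\mathcal Y$, every admissible solution has the following property. At every time $t\ne0$ and in every nonempty open set $U$, the vorticity $\omega(t)$ is universal. In particular,*
$$u(t)\notin B^1_{\infty,\infty}(U)\qquad\text{and}\qquad\omega(t)\notin\mathrm{BMO}(U).$$
2. *Let $\bar u\in\mathcal D$ and let $O$ be any disc. For $u_0$ in a residual subset of $\bar u+\mathcal X(O)$, the same conclusion holds with $U=\mathbb R^2$.*

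One may take for $\mathcal Y$ the space $\mathcal X$ itself, the divergence-free fields in $H^2$, or the closure of $\mathcal D$ in $L^2\cap B^{1+2/p}_{p,q}$ for any $1\le p\le\infty$ and $1<q\le\infty$. For general $\mathcal Y$, existence of a solution is not part of the assertion.

**Theorem B (continuous vorticity).** *For $u_0$ in a residual subset of $\mathcal X^c$, the Yudovich solution satisfies $u(t)\notin B^1_{\infty,r}(U)$ for all $r<\infty$, all $t\ne0$ and all nonempty open $U$. For $u_0$ in a residual subset of $\bar u+\mathcal X^c(O)$, the same holds with $U=\mathbb R^2$.*

Both theorems follow from a statement about smooth solutions.

**Theorem C.** *Let $u_0\in\mathcal D$ have flow $\Phi_t$. Let $O$ be an open neighbourhood of a point $x_0$, and let $q>1$, $0<T_0<T$, $F\in C([-1,1])$ and $\eta>0$. There is $v\in\mathcal D(O)$ with*
$$\|v\|_{B^3_{1,q}}+\|v\|_\kappa<\eta,\qquad\|\operatorname{curl}v\|_{L^\infty}\le\|F\|_{L^\infty}+\eta,$$
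*and there are continuous $P,\rho:[T_0,T]\to\mathbb C$ with $\rho(t)\ne0$ and $|P(t)-\Phi_t(x_0)|+|\rho(t)|<\eta$, such that the vorticity $\tilde\omega$ generated by $u_0+v$ satisfies*
$$|\tilde\omega(t,P(t)+\rho(t)\xi)-\omega_0(x_0)-F(\xi_2)|<\eta\qquad(T_0\le t\le T,\ |\xi|\le1).$$

These results go beyond those of §1.1 in three ways.

* The loss crosses the whole critical scale. The datum lies in all spaces with $q>1$, including those with $p=1$, and the solution lies in none.
* It occurs for a single datum at every nonzero time. This gives non-existence in $B^1_{\infty,q}$ for all $1<q\le\infty$, and for BMO vorticity.
* It is generic, and generically it occurs everywhere in space.

The statements are sharp in two respects. One cannot take $q=1$ or $\kappa_j\equiv1$, because $B^3_{1,1}\subset B^1_{\infty,1}$ and the latter regularity persists. One cannot take $r=\infty$ in Theorem B, because finite energy and bounded vorticity give a Zygmund velocity. Unlike [SK1, SK2], our proofs give no explicit growth rates.

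### 1.3 Method and credit

We first show that very small perturbations can prescribe the deformation gradient along a trajectory on an initial time interval. We use this to impose extreme stretching in three successive, alternating directions. In that limit, a microscopic vortex evolves by three explicit shears, which can turn a logarithmic peak into any one-dimensional profile.

Producing large deformation with weak vortices at many scales, and then inserting a small-scale perturbation, is the strategy of [BL]; see also [KS, EJ]. A reduction to an affine background similar to Lemma 1 appears in [BGZ]. Complex approximation was used for Lagrangian control from the boundary in [GH]. Lemma 2 is a form of the Nagumo–Brezis invariance theorem [Br]. Formula (3.4) is analogous to the double commutation formula of inverse spectral theory. Baire arguments for the Euler equations appear in [AS, BGZ, Ga], and [Ga] combines them with weak–strong stability.

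## 2. Preliminaries

Write $\Delta^{-1}f=\frac1{2\pi}\log|\cdot|*f$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The Biot–Savart kernel is $K(x)=i/(2\pi\bar x)$. Elements of $C([0,T];C_c^\infty)$ are continuous in time in every $C^m$ and supported in a fixed ball.

A datum $u_0\in\mathcal D$ has a global smooth solution, with $\omega(t)=\omega_0\circ\Phi_t^{-1}$ [MB]. Any admissible solution $u'$ satisfies the weak–strong stability estimate [Wi]
$$\|u'(t)-u(t)\|_{L^2}\le\|u'_0-u_0\|_{L^2}\exp\int_0^t\|\nabla u\|_{L^\infty}\,dt'\qquad(t\ge0).\tag{2.1}$$
Together with $\|v\|_{L^\infty}^2\le C\|v\|_{L^2}\|\operatorname{curl}v\|_{L^\infty}$ and Gronwall's inequality, this gives:

> **(F)** If data in $\mathcal D$ converge in $L^2$ to $u_0\in\mathcal D$ and have uniformly bounded vorticities, then their flows and inverse flows converge uniformly on $[0,T]\times\mathbb R^2$.

Sections 2–6 prove Theorem C. We translate so that $x_0=0$, and put $\mathcal N(v)=\|v\|_{B^3_{1,q}}+\|v\|_\kappa$. This norm controls the $L^2$ and $W^{1,4}$ norms.

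### Size of perturbations

Using a radial homogeneous Littlewood–Paley decomposition, define
$$[f]=\big\|(2^{2j}\|\dot\Delta_jf\|_{L^1})_{j\in\mathbb Z}\big\|_{\ell^q},\qquad \langle f\rangle=\|f\|_{L^1}+\sum_{j\ge0}\kappa_j2^{2j}\|\dot\Delta_jf\|_{L^1}.$$
The quantity $[f]$ is invariant under translations, rotations and dyadic dilations. For $h\in C_c^\infty$ and dyadic $\lambda$, put $h_\lambda=h(\cdot/\lambda)$. Then
$$2^{2j}\|\dot\Delta_jh_\lambda\|_{L^1}\le C\|h\|_{W^{3,1}}\min\{(2^j\lambda)^2,(2^j\lambda)^{-1}\}.$$
By Young's inequality and $\kappa_j\to0$, for distinct dyadic $\lambda_k$ we have
$$\Big[\frac1N\sum_{k=1}^Nh_{\lambda_k}\Big]\le CN^{1/q-1}\|h\|_{W^{3,1}},\qquad\langle h_\lambda\rangle\le o(1)\|h\|_{W^{3,1}}\quad(\lambda\to0).\tag{2.2}$$

Fix $\chi\in C_c^\infty(O)$ equal to $1$ on a ball $B_{2r_0}$ centred at $0$. For $f\in C_c^\infty(B_{r_0})$, set
$$Jf=\nabla^\perp(\chi\Delta^{-1}f)\in\mathcal D(O).$$
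Then $\operatorname{curl}Jf=f+\mathcal Ef$, where $\mathcal Ef$ is supported in $\operatorname{supp}\nabla\chi$, and
$$\|Jf\|_{L^1}+\|\mathcal Ef\|_{C^m}\le C_m\|f\|_{L^1}.$$
Divergence-free fields satisfy $2^j\|\Delta_jv\|_{L^1}\le C\|\Delta_j\operatorname{curl}v\|_{L^1}$ for $j\ge0$. Therefore
$$\mathcal N(Jf)\le C([f]+\langle f\rangle),\qquad\|\operatorname{curl}Jf\|_{L^\infty}\le\|f\|_{L^\infty}+C\langle f\rangle.\tag{2.3}$$

Apply this to $f=(\omega_0(0)-\omega_0)\chi_\lambda$. Since $f(\lambda\,\cdot)=O(\lambda)$ in $W^{3,1}\cap L^\infty$, both bounds in (2.3) tend to zero with $\lambda$. In view of (F), we may replace $u_0$ by $u_0+Jf$ and assume that
$$\omega_0\equiv2\Omega\quad\text{near }0,\text{ for a constant }\Omega.$$

### A microscopic vortex sees a linear flow

**Lemma 1.** *Let $u_0\in\mathcal D$ be any datum whose vorticity is constant near $0$, and put $M(t)=\nabla u(t,\Phi_t(0))$. For $g\in C_c^\infty$, let $u^\lambda,\Phi^\lambda$ be generated by $u_0+Jg_\lambda$. There is a solution $G\in C([0,T];C_c^\infty)$ of*
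$$\partial_tG+(M(t)y+K*G)\cdot\nabla G=0,\qquad G(0)=g,\tag{2.4}$$
*with flow $\Psi_t$, and there are continuous curves $X^\lambda$, such that along a sequence of dyadic $\lambda\to0$,*
$$X^\lambda(t)\to\Phi_t(0),\qquad\lambda^{-1}(\Phi^\lambda_t(0)-X^\lambda(t))\to\Psi_t(0),$$
$$\nabla u^\lambda(t,X^\lambda(t)+\lambda y)\to M(t)+\nabla(K*G)(t,y).$$
*The convergence is uniform in $t\in[0,T]$ and locally uniform in $y$.*

*Proof.* We have $Jg_\lambda=O(\lambda)$ uniformly, so (F) applies. Split $\omega^\lambda=\omega^\lambda_{\rm out}+\omega^\lambda_{\rm in}$, where the two parts are $\omega_0+\mathcal Eg_\lambda$ and $g_\lambda$ transported by $\Phi^\lambda$.

By (F), $\omega^\lambda_{\rm out}\to\omega$ uniformly, with supports in a fixed ball. Moreover, for some $\delta>0$ and all small $\lambda$, both functions equal $\omega_0(0)$ on $B(\Phi_t(0),2\delta)$. Hence $u^\lambda_{\rm out}=K*\omega^\lambda_{\rm out}$ converges to $u$ uniformly on $\mathbb R^2$, and in every $C^m$ on $B(\Phi_t(0),\delta)$.

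Let $X^\lambda$ be the trajectory of $u^\lambda_{\rm out}$ starting at $0$. Then $X^\lambda(t)\to\Phi_t(0)$. The function $G^\lambda(t,y)=\omega^\lambda_{\rm in}(t,X^\lambda+\lambda y)$ starts from $g$ and is transported by the divergence-free field $W^\lambda+K*G^\lambda$, where
$$W^\lambda(t,y)=\lambda^{-1}\big(u^\lambda_{\rm out}(t,X^\lambda+\lambda y)-u^\lambda_{\rm out}(t,X^\lambda)\big).$$
We have $W^\lambda\to M(t)y$ in every $C^m_{\rm loc}$, and $|W^\lambda|\le C|y|$ for $|y|\le\delta/(2\lambda)$.

The $L^1$ and $L^\infty$ norms of $G^\lambda$ are conserved. Thus $K*G^\lambda$ is uniformly bounded, and the supports of $G^\lambda$ stay in a fixed ball. The standard estimate
$$\|\nabla(K*G^\lambda)\|_{L^\infty}\le C\log(e+\|\nabla G^\lambda\|_{L^\infty})$$
and Gronwall's inequality bound $\nabla G^\lambda$ uniformly. The usual energy estimates then bound every $H^m$ norm, and the equation bounds $\partial_tG^\lambda$ in every $H^m$.

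By Arzelà–Ascoli, a subsequence converges in every $C([0,T];C^m)$ to a solution of (2.4). The rescaled velocities converge in $C^1_{\rm loc}$, and hence so do the trajectories starting at $0$. This gives the remaining assertions. ∎

## 3. Controlling the deformation

Call $v\in\mathcal D(O)$ *flat* if its curl vanishes near $0$. For the datum $u_0+v$ with $v$ flat, the velocity gradient along the trajectory of $0$ is the real-linear map
$$M_s(t)z=i\Omega z+s(t)\bar z,$$
where $s=s[v]$ belongs to $E:=C([0,T];\mathbb C)$. Define
$$\mathcal R=\{s\in E:\ s[v_n]\to s\text{ for some flat }v_n\text{ with }\mathcal N(v_n)+\|\operatorname{curl}v_n\|_{L^\infty}\to0\}.$$
This set is closed and contains $s_0:=s[0]$. For $s\in\mathcal R$, put
$$\mathcal T(s)=\{e\in E:\operatorname{dist}(s+\varepsilon e,\mathcal R)=o(\varepsilon)\text{ as }\varepsilon\downarrow0\}.$$
Since the distance function is $1$-Lipschitz, $\mathcal T(s)$ is closed.

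**Lemma 2.** *Let $V:E\to E$ be Lipschitz on bounded sets, and let $\gamma:[0,\sigma_0]\to E$ satisfy $\gamma'=V(\gamma)$ and $\gamma(0)\in\mathcal R$. If $V(s)\in\mathcal T(s)$ for all $s\in\mathcal R$ near the image of $\gamma$, then $\gamma(\sigma_0)\in\mathcal R$.*

*Proof.* Let $\Lambda\ge1$ bound $V$ and its Lipschitz constant near the image of $\gamma$. For small $\delta>0$, consider the nonempty complete metric space
$$Z=\{(s,\sigma)\in\mathcal R\times[0,\sigma_0]:\|s-\gamma(\sigma)\|\le\delta e^{2\Lambda\sigma}\}.$$
Ekeland's variational principle [Ek], applied to the function $-\sigma$, gives $(s,\sigma)\in Z$ such that
$$\sigma'-\sigma\le\frac{\|s'-s\|+|\sigma'-\sigma|}{\Lambda+2}\qquad\text{for all }(s',\sigma')\in Z.$$
Suppose $\sigma<\sigma_0$, and choose $s'=s+\varepsilon V(s)+o(\varepsilon)$ in $\mathcal R$. Then
$$\|s'-\gamma(\sigma+\varepsilon)\|\le(1+\Lambda\varepsilon)\delta e^{2\Lambda\sigma}+o(\varepsilon),$$
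so $(s',\sigma+\varepsilon)\in Z$ for small $\varepsilon$. This yields $\varepsilon\le\frac{\Lambda+1}{\Lambda+2}\varepsilon+o(\varepsilon)$, a contradiction. Hence $\sigma=\sigma_0$. Now let $\delta\to0$. ∎

**Lemma 3.** *Let $s\in\mathcal R$, let $z\not\equiv0$ and $w$ be solutions of $\dot z=M_sz$, and let $Q$ be a complex polynomial. Then*
$$\overline{z^{-2}Q(w/z)}\in\mathcal T(s).$$

*Proof.* Write the fundamental matrix of $M_s$, with $A(0)=I$, as
$$A(t)y=\alpha(t)(y+\mu(t)\bar y).$$
Its determinant is $|\alpha|^2(1-|\mu|^2)=1$, so $|\alpha|\ge1$ and $|\mu|<1$. For a polynomial $\Theta$, the vector field
$$V_\Theta(s)=\overline{\alpha^{-2}\Theta(\mu)}$$
is bounded on $E$ and Lipschitz on bounded sets. We show that its forward flow preserves $\mathcal R$.

*Choice of a vortex.* There is a real $h\in C_c^\infty(\{1<|y|<2\})$ with
$$\frac i{2\pi}\int\frac{h(y)\,dy}{(y+\mu\bar y)^2}=\Theta(\mu)\qquad(|\mu|<1).\tag{3.1}$$
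Indeed, for $y=re^{i\vartheta}$,
$$(y+\mu\bar y)^{-2}=r^{-2}\sum_{n\ge0}(n+1)(-\mu)^ne^{-i(2n+2)\vartheta}.$$
If $\int\phi(r)\,dr/r=1$ and $c\in\mathbb C$, then $h=\phi(r)\operatorname{Re}(ce^{i(2n+2)\vartheta})$ produces $\frac i2c(n+1)(-\mu)^n$. Finite sums give (3.1).

*One step.* Let $v$ be flat with $\|s[v]\|\le R$. Apply Lemma 1 to $u_0+v$ and $g=\varepsilon h$. The field $v+\varepsilon Jh_\lambda$ is flat. Since $\partial_{\bar x}K=-i/(2\pi\bar x^2)$ and $\Psi_t$ preserves area, along the sequence of Lemma 1 we have
$$\overline{s[v+\varepsilon Jh_\lambda]}\longrightarrow\overline{s[v]}+\frac{i\varepsilon}{2\pi}\int\frac{h(y)\,dy}{(\Psi_t(y)-\Psi_t(0))^2}\qquad\text{in }E.$$
Here $\|K*G\|_{L^\infty}\le C\varepsilon$. Thus $|\Psi_t(y)-A(t)y|\le C\varepsilon$, where $A$ is the fundamental matrix of $M_{s[v]}$. Also $|A(t)y|\ge e^{-RT}$ on $\operatorname{supp}h$. By (3.1), for $\varepsilon\le\varepsilon_0$ there are arbitrarily small dyadic $\lambda$ with
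$$\|s[v+\varepsilon Jh_\lambda]-s[v]-\varepsilon V_\Theta(s[v])\|\le C\varepsilon^2.\tag{3.2}$$
The constants $C$ and $\varepsilon_0$ depend only on $R,h,\Omega,T$. Only the choice of $\lambda$ depends further on $v$.

*Iteration.* Fix $s\in\mathcal R$ and $\sigma>0$, and let $v_N$ be a sequence as in the definition of $\mathcal R$. Put $R=\|s\|+\sigma\sup_{\mathbb D}|\Theta|+1$. Starting from $v_N$, apply (3.2) $N$ times with $\varepsilon=\sigma/N$. Choose the successive scales distinct and so small that $\langle h_{\lambda_k}\rangle\le1/N$. For large $N$, all iterates have norm at most $R$.

The resulting perturbation is $v_N+Jf_N$, where $f_N=\frac\sigma N\sum_kh_{\lambda_k}$. By (3.2) and the discrete Gronwall inequality, $s[v_N+Jf_N]$ converges to the time-$\sigma$ flow of $V_\Theta$ starting at $s$. The summands of $f_N$ have disjoint supports. So (2.2), (2.3) and $q>1$ give
$$\mathcal N(Jf_N)+\|\operatorname{curl}Jf_N\|_{L^\infty}\to0.$$
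The flow therefore preserves $\mathcal R$, and $V_\Theta(s)\in\mathcal T(s)$.

*Conclusion.* We have $z=\alpha(z(0)+\mu\overline{z(0)})$, and similarly for $w$. Thus $z^{-2}Q(w/z)=\alpha^{-2}\Theta_*(\mu)$ with $\Theta_*$ holomorphic in $\mathbb D$. The Taylor polynomials of $\Theta_*$ converge uniformly on $\mu([0,T])$, and $\mathcal T(s)$ is closed. ∎

We use Mergelyan's theorem [Ru, Theorem 20.5]: on a compact subset of $\mathbb C$ with connected complement, every continuous function that is holomorphic in the interior is a uniform limit of polynomials.

**Proposition 4.** *There are $\theta\in(0,T_0/2)$, flat $v_n$ with $\mathcal N(v_n)+\|\operatorname{curl}v_n\|_{L^\infty}\to0$, and solutions of $\dot A_n=M_{s[v_n]}A_n$ with $A_n(0)\in SO(2)$, with the following property. If*
$$A_n(t)y=Z_n(t)(y_1+\zeta_n(t)y_2),\qquad Z_n(t),\zeta_n(t)\in\mathbb C,$$
*then $\zeta_n\to0$ pointwise on $(0,\theta)$, $\zeta_n\to\infty$ pointwise on $(\theta,2\theta)$, and $\zeta_n\to0$ uniformly on $[2\theta,T]$.*

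*Proof.* For two solutions $z,w$ of $\dot z=M_sz$, the quantity $\operatorname{Im}(\bar zw)$ is constant. When it equals $1$, the ratio $\tau=w/z$ satisfies
$$\operatorname{Im}\tau=|z|^{-2},\qquad s=\tfrac i2\dot\tau z^2,\qquad\dot z=i\Big(\Omega+\frac{\dot\tau}{2\operatorname{Im}\tau}\Big)z.\tag{3.3}$$

**Step 1: separating an initial arc of $\tau$ from the rest.** Let $V(s)=\bar z^{-2}$, where $\dot z=M_sz$ and $z(0)=1$. Lemma 3 gives $V(s)\in\mathcal T(s)$ on $\mathcal R$.

The integral curve of $V$ through $s_0$ is explicit. Let $z_0$ correspond to $s_0$, and put $f(t)=\int_0^t|z_0|^{-2}\,dt'$. For $\sigma\ge0$, set
$$s^\sigma=s_0+\frac{\sigma}{1+\sigma f}\,\bar z_0^{-2},\qquad z^\sigma=(1+\sigma f)z_0.\tag{3.4}$$
Then $\dot z^\sigma=M_{s_0}z^\sigma+\sigma/\bar z_0=M_{s^\sigma}z^\sigma$, and $\partial_\sigma s^\sigma=(\overline{z^\sigma})^{-2}$. By Lemma 2, $s^\sigma\in\mathcal R$ for all $\sigma\ge0$.

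With $c_0=\|s_0\|$, we have $e^{-c_0t}\le|z_0|\le e^{c_0t}$. Fix $\sigma$ so large that
$$|z^\sigma(t)|\ge1-c_0t+\sigma te^{-3c_0T}\ge1+t\qquad(0\le t\le T).$$
Write $s_1=s^\sigma$ and $z_1=z^\sigma$. Let $w_1$ be the solution with $w_1(0)=i$, and put $\tau_1=w_1/z_1$. Then $\operatorname{Im}\tau_1(t)\le(1+t)^{-2}$, with equality at $t=0$.

We can therefore choose $t_1\in(0,T_0)$ with $\operatorname{Im}\dot\tau_1<0$ on $[0,t_1]$. Next choose $c\in((1+t_1)^{-2},1)$, and then $\theta>0$ with $\operatorname{Im}\tau_1>c$ on $[0,3\theta]$. Since $\operatorname{Im}\tau_1<c$ on $[t_1,T]$, we have $3\theta<t_1$.

**Step 2: the initial arc can be moved freely.** For $s\in E$, let $z_s,w_s$ be the solutions that agree with $z_1,w_1$ at the *final* time $T$. Put $\tau_s=w_s/z_s$. The map $s\mapsto\tau_s$ is continuous into $C^1$. Hence the following conditions define an open neighbourhood $\mathcal U$ of $s_1$:

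* $\tau_s$ is injective with nonvanishing derivative on $[0,t_1]$;
* $\operatorname{Im}\tau_s>c$ on $[0,3\theta]$, $\operatorname{Im}\dot\tau_s<0$ on $[3\theta,t_1]$, and $\operatorname{Im}\tau_s<c$ on $[t_1,T]$.

Let $E_0=\{e\in E:e=0\text{ on }[3\theta,T]\}$. We claim that $E_0\subset\mathcal T(s)$ for every $s\in\mathcal R\cap\mathcal U$.

There is a unique $t_*$ with $\operatorname{Im}\tau_s(t_*)=c$, and $t_*\in(3\theta,t_1)$. Choose a rectangle $[-R,R]+i[0,c]$ containing $\tau_s([t_*,T])$. The simple arc $\tau_s([0,t_*])$ meets this rectangle only at an endpoint, so their union has connected complement.

Given $e\in E_0$, define a function on this union to be $\overline{e(t)}z_s(t)^2$ at $\tau_s(t)$, and $0$ on the rectangle. It is well defined, continuous, and zero in the interior. By Mergelyan's theorem, $e$ is a uniform limit of functions $\overline{z_s^{-2}Q(\tau_s)}$. Lemma 3 proves the claim.

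Apply Lemma 2 to constant vector fields in $E_0$, along polygonal paths. It follows that $\mathcal R$ contains the path component of $s_1$ in the relatively open set $\mathcal U\cap(s_1+E_0)$.

**Step 3: choosing the arc.** Every $C^1$ curve $\tau$ in the upper half-plane that agrees with $\tau_1$ on $[3\theta,T]$ equals $\tau_s$ for some $s\in s_1+E_0$, depending continuously on $\tau$. To see this, solve the last equation of (3.3) with $z(T)=z_1(T)$. Differentiation shows that $|z|^2\operatorname{Im}\tau\equiv1$. Put $s=\frac i2\dot\tau z^2$. Then $z=z_s$, and (3.3) gives $\dot\tau_s=\dot\tau$, so $\tau_s=\tau$.

We deform $\tau_1$ by two linear homotopies. First, keep the imaginary part fixed and change the real part on $[0,3\theta]$, so that it vanishes at $0$ and has positive derivative on $[0,2\theta]$. This stays in $\mathcal U$, because $\operatorname{Im}\dot\tau_1<0$ on $[0,t_1]$.

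Second, keep the new real part fixed. For large $n$, change the imaginary part to a $C^1$ function $Y_n\ge\operatorname{Im}\tau_1$ with
$$Y_n(0)=n,\qquad Y_n=\operatorname{Im}\tau_1\ \text{ on }[\tfrac1n,\theta]\cup[2\theta,T],\qquad Y_n=n^2\ \text{ on }[\theta+\tfrac1n,2\theta-\tfrac1n].$$
This also stays in $\mathcal U$. Throughout the homotopy, the real part has positive derivative on $[0,2\theta]$, the imaginary part has negative derivative on $[2\theta,t_1]$, and the imaginary part on $[0,2\theta)$ exceeds its value at $2\theta$.

The final curve $\tau^{(n)}$ therefore comes from some $s^{(n)}\in\mathcal R$, with associated solutions $z,w$. The map
$$y\longmapsto\sqrt n\,zy_1+\frac{w}{\sqrt n}y_2=\sqrt n\,z\Big(y_1+\frac{\tau^{(n)}}ny_2\Big)$$
is a matrix solution for $s^{(n)}$. At $t=0$ it is a rotation, since $\tau^{(n)}(0)=in$ and $|z(0)|=n^{-1/2}$. Let $A_n(0)$ be this rotation.

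The functions $\tau^{(n)}/n$ have the required limits. Finally, choose a flat $v_n$ with $\mathcal N(v_n)+\|\operatorname{curl}v_n\|_{L^\infty}\le1/n$, and with $s[v_n]$ so close to $s^{(n)}$ that $\sup_t|\zeta_n-\tau^{(n)}/n|\le1/n$. ∎

## 4. The limit of infinite deformation

For $\zeta$ in the Riemann sphere, define
$$L_\zeta(y)=\frac1{2\pi}\log\frac{|y_1+\zeta y_2|}{\sqrt{1+|\zeta|^2}},\qquad L_\infty(y)=\frac1{2\pi}\log|y_2|,\qquad S_\zeta g=L_\zeta*\nabla^\perp g.$$
Suppose $G$ solves (2.4), $\dot A=MA$, $\det A=1$, and $A(t)y=Z(t)(y_1+\zeta(t)y_2)$. Put $\Gamma(t,y)=G(t,A(t)y)$. Then $(\Delta^{-1}G)\circ A$ and $L_\zeta*\Gamma$ differ by a function of time only. Since $A$ preserves Poisson brackets,
$$\partial_t\Gamma+S_{\zeta(t)}\Gamma\cdot\nabla\Gamma=0.\tag{4.1}$$
This equation is stable uniformly in the deformation.

**Lemma 5.** *Suppose $\zeta_n(t)\to\zeta(t)$ in the Riemann sphere for almost every $t$. Let $\Gamma_n,\Gamma\in C([0,T];C_c^\infty)$ solve the corresponding equations (4.1) with the same datum $g$. Then $\Gamma_n\to\Gamma$ uniformly on $[0,T]\times\mathbb R^2$.*

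*Proof.* The quadratic form $|y_1+\zeta y_2|^2/(1+|\zeta|^2)$ is nonnegative and has trace $1$. In suitable orthonormal coordinates it equals $c(y_1^2+\delta^2y_2^2)$, with $\frac12\le c\le1$ and $0\le\delta\le1$.

Thus the kernels $L_\zeta$ are uniformly bounded in $L^2_{\rm loc}$. Together with almost everywhere convergence, this shows that $\zeta\mapsto L_\zeta$ is continuous into $L^1_{\rm loc}$.

In the same coordinates, for $\delta>0$,
$$\nabla L_\zeta=\frac1{2\pi}\frac{(y_1,\delta^2y_2)}{y_1^2+\delta^2y_2^2}.$$
For fixed $y_2\neq0$, the components are $\frac12$ times a conjugate Poisson kernel and $\pm\frac\delta2$ times a Poisson kernel. Their Fourier transforms in $y_1$ are bounded by $\frac12$. Therefore
$$\|S_\zeta f(\cdot,y_2)\|_{L^2(\mathbb R)}\le\int\|f(\cdot,y_2')\|_{L^2(\mathbb R)}\,dy_2'.$$
The case $\delta=0$ follows by a limit. Since $S_\zeta$ commutes with derivatives,
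$$\|S_\zeta f\|_{H^3(B_R)}\le C_R\|f\|_{H^3}\qquad\text{if }\operatorname{supp}f\subset\overline{B_R},\tag{4.2}$$
uniformly in $\zeta$.

Choose $R$ with $\operatorname{supp}\Gamma(t)\subset B_{R-1}$ for all $t$. Put
$$D_n=\Gamma_n-\Gamma,\qquad W_n=S_{\zeta_n}\Gamma_n,\qquad W=S_\zeta\Gamma,\qquad e_n(t)=\|(S_{\zeta_n}-S_\zeta)\Gamma\|_{H^3(B_R)}.$$
By continuity of the kernels and dominated convergence, $\varepsilon_n:=\int_0^Te_n\,dt\to0$.

Let $[0,T_n]\subset[0,T]$ be the maximal interval on which $\|D_n\|_{H^3}\le1$ and $\operatorname{supp}\Gamma_n\subset\overline{B_R}$. On this interval, (4.2) gives
$$\|W_n\|_{H^3(B_R)}\le C,\qquad\|W_n-W\|_{H^3(B_R)}\le C\|D_n\|_{H^3}+e_n.$$
The difference satisfies
$$\partial_tD_n+W_n\cdot\nabla D_n=-(W_n-W)\cdot\nabla\Gamma.$$
We apply the $H^3$ energy estimate, using $\operatorname{div}W_n=0$ and the embeddings $H^3\subset W^{1,\infty}\cap W^{2,4}$ on $B_R$. It gives
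$$\frac d{dt}\|D_n\|_{H^3}\le C\|D_n\|_{H^3}+Ce_n.$$
Hence $\|D_n\|_{H^3}\le C\varepsilon_n$ on $[0,T_n]$, and $\int_0^{T_n}\|W_n-W\|_{L^\infty(B_R)}\,dt\le C\varepsilon_n$.

Since $W$ is uniformly Lipschitz on $B_R$, trajectories of $W_n$ and $W$ starting at the same point of $\operatorname{supp}g$ stay within $C\varepsilon_n$ of each other. For large $n$, both conditions defining $T_n$ hold with strict margins. Thus $T_n=T$, and the lemma follows. ∎

## 5. Three shears produce any profile

Fix $\theta$ from Proposition 4. Let $\zeta(t)=\infty$ on $(\theta,2\theta)$, and $\zeta(t)=0$ otherwise. Define
$$\Pi_1g(y_1)=\int g\,dy_2,\qquad\Pi_2g(y_2)=\int g\,dy_1,\qquad\mathcal Hm(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{m(x')}{x-x'}\,dx'.$$
Then
$$S_0g=(0,\mathcal H\Pi_1g(y_1)),\qquad S_\infty g=(-\mathcal H\Pi_2g(y_2),0).$$
Vertical shears preserve $\Pi_1$, and horizontal shears preserve $\Pi_2$. So for every $g\in C_c^\infty$, equation (4.1) has an explicit solution $\Gamma\in C([0,T];C_c^\infty)$, transported by a steady shear on each of the three time intervals. Specifically,
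$$\Gamma(\theta,y)=g(y_1,y_2-a(y_1)),\qquad a=\theta\mathcal H\Pi_1g,$$
$$\Gamma(2\theta,y)=\Gamma(\theta,y_1+b(y_2),y_2),\qquad b=\theta\mathcal H\Pi_2\Gamma(\theta).$$
In particular,
$$\Gamma(2\theta,0,y_2)=g\big(b(y_2),\,y_2-a(b(y_2))\big).\tag{5.1}$$
The last shear translates each vertical line. Hence there is an affine function $\beta(t)$ with
$$\Gamma(t,0,\beta(t)+y_2)=\Gamma(2\theta,0,y_2)\qquad(2\theta\le t\le T).\tag{5.2}$$

**Lemma 6.** *For every $F\in C([-1,1])$ and $\varepsilon>0$, there are $g\in C_c^\infty$ and $\delta>0$ such that*
$$[g]<\varepsilon,\qquad\|g\|_{L^\infty}\le\|F\|_{L^\infty}+\varepsilon,\qquad\sup_{|x|\le1}|\Gamma(2\theta,0,\delta x)-F(x)|<\varepsilon.$$

*Proof.* The datum has three parts. The part $g_0$ supplies the values of $F$, the part $g_1$ generates the first shear, and the part $g_2$ generates the second.

We use three elementary properties of $\mathcal H$. It commutes with translations and positive dilations. It maps $C^1$ functions supported in a fixed interval boundedly into $L^\infty(\mathbb R)$. For such functions, $\mathcal Hm$ vanishes at infinity.

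*The part $g_0$.* Put $H=\|F\|_{L^\infty}$. Let $\phi\in C_c^\infty(\mathbb D)$ be radial and radially nonincreasing, with $\phi(0)=1$. Set
$$g_0(y)=\frac H{N_0}\sum_{k=1}^{N_0}\big(\phi(2^k(y-i))-\phi(2^k(y+i))\big).$$
By (2.2), we may fix $N_0$ with $[g_0]<\varepsilon/2$. We have $\|g_0\|_{L^\infty}=H$ and $\Pi_1g_0=0$.

On $[-1,1]$, the function $g_0(0,\cdot)$ is nondecreasing from $-H$ to $H$. Compose $F$ with the inverse of the strictly increasing function $x\mapsto g_0(0,x)+\varepsilon x/4$. This gives $V\in C([-1,1])$ with $|g_0(0,V(x))-F(x)|\le\varepsilon/4$.

The functions $\mathcal Hm$, with $m\in C_c^\infty(\mathbb R)$ and $\int m=0$, are dense in $C([-1,1])$. Indeed, approximating point masses shows that their closure contains $(x-x')^{-1}-(x-x'')^{-1}$ for $x',x''>1$. Letting $x''\to\infty$, it contains $(x-x')^{-1}$. A measure on $[-1,1]$ annihilating all these functions has vanishing moments, and so is zero.

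We can thus fix such an $m$, and a small $\delta>0$, with
$$|g_0(0,\delta x+\mathcal Hm(x))-F(x)|<\varepsilon/2\qquad(|x|\le1).\tag{5.3}$$

*The parts $g_1$ and $g_2$.* Choose $\phi_1\in C_c^\infty(\{|y_1|>1,\ |y|<2\})$, even in $y_1$, with $-\frac1{2\pi}\int\phi_1y_1^{-2}\,dy=1$. Then $\nu=\mathcal H\Pi_1\phi_1$ satisfies $\nu(0)=0$ and $\nu'(0)=1$. Choose also $\phi_2\in C_c^\infty(\mathbb R)$ with integral $1$. For large parameters $\ell,N,D$, set
$$g_1(y)=\frac\ell{\theta N}\sum_{k=1}^N\phi_1(2^{-k}y),\qquad g_2(y)=-\frac1{\theta\ell\delta}\,\phi_2(y_1/\delta)\,m(y_2/\delta),$$
$$g(y)=g_0(y)+g_1(y_1,y_2-D)+g_2(y_1-D,y_2).$$

We take the limits $D\to\infty$, then $N\to\infty$, then $\ell\to\infty$. For large $D$, the three supports are disjoint. Moreover,
$$[g_1]+\|g_1\|_{L^\infty}\le C\ell N^{1/q-1},\qquad[g_2]+\|g_2\|_{L^\infty}\le C/\ell.$$
So the two norm bounds hold in this iterated limit. It remains to compute the limit of (5.1).

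Since $\Pi_1g_0=\Pi_1g_2=0$, we have
$$a(y_1)=\frac\ell N\sum_{k=1}^N2^k\nu(2^{-k}y_1).$$
This function is independent of $D$ and vanishes at infinity. As $N\to\infty$, it converges locally uniformly to $\ell y_1$.

Write $b=b_0+b_1+b_2$ according to the three parts of $g$. As $D\to\infty$:

* The function $b_0$ does not change.
* The function $b_1$ tends to zero locally uniformly, being the translate by $D$ of a fixed function that vanishes at infinity.
* The function $b_2$ tends uniformly to $\theta\mathcal H\Pi_2g_2=-\ell^{-1}(\mathcal Hm)(\cdot/\delta)$, because $a(\cdot+D)\to0$ locally uniformly.

The points at which (5.1) evaluates $g$, for $|y_2|\le\delta$, stay bounded as $D\to\infty$. So $g=g_0$ at those points for large $D$.

Next let $N\to\infty$. Then $b_0\to\theta\mathcal Hm_\ell$ uniformly, where
$$m_\ell(y_2)=\int g_0(y_1,y_2-\ell y_1)\,dy_1=\frac1\ell n_\ell(y_2/\ell),\qquad n_\ell(x)=\int g_0(x-x'/\ell,x')\,dx'.$$
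After these two limits, $\Gamma(2\theta,0,\delta x)$ has converged, uniformly for $|x|\le1$, to
$$g_0\big(-B_\ell(x)/\ell,\ \delta x+B_\ell(x)\big),\qquad B_\ell(x)=\mathcal Hm(x)-\theta(\mathcal Hn_\ell)(\delta x/\ell).$$
Finally, as $\ell\to\infty$, we have $n_\ell\to\Pi_1g_0=0$ in $C^1$, with supports in a fixed interval. So $B_\ell\to\mathcal Hm$ uniformly, and the iterated limit is $g_0(0,\delta x+\mathcal Hm(x))$. By (5.3), it suffices to choose $\ell$, then $N$, then $D$ large. ∎

## 6. Proof of Theorem C

Take $\theta,v_n,A_n$ from Proposition 4. Take $g,\delta$ from Lemma 6, with $\varepsilon$ a sufficiently small multiple of $\eta$. Note that $g$ does not depend on $n$.

Put $g^n=g\circ A_n(0)^{-1}$. Since $A_n(0)$ is a rotation, $[g^n]=[g]$. Lemma 1, applied to $u_0+v_n$ and $g^n$, gives a solution $G_n$ of (2.4). Then $\Gamma_n(t,y)=G_n(t,A_n(t)y)$ solves (4.1) with coefficient $\zeta_n$ and datum $g$. By Lemma 5, $\Gamma_n$ converges uniformly to the explicit solution $\Gamma$ of Section 5.

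For $t\in[T_0,T]$ and $|\xi|\le1$, define
$$y^n(t,\xi)=\big(\delta(\xi_1\operatorname{Im}\zeta_n-\xi_2\operatorname{Re}\zeta_n),\ \beta(t)+\delta\xi_2\big).$$
A direct calculation gives
$$A_n(t)y^n(t,\xi)=P_n(t)+\rho_n(t)\xi,\qquad P_n=Z_n\zeta_n\beta,\qquad\rho_n=\delta Z_n\operatorname{Im}\zeta_n.$$
Here $\rho_n\neq0$, because $|Z_n|^2\operatorname{Im}\zeta_n=\det A_n=1$. The first coordinate of $y^n$ tends to zero uniformly. By (5.2),
$$G_n(t,P_n(t)+\rho_n(t)\xi)=\Gamma_n(t,y^n(t,\xi))\longrightarrow\Gamma(2\theta,0,\delta\xi_2)$$
uniformly in $t$ and $\xi$.

Fix $n$ so large that the left side is within $2\varepsilon$ of $F(\xi_2)$, and that $\mathcal N(v_n)+\|\operatorname{curl}v_n\|_{L^\infty}<\varepsilon$. By (F), we may also assume that the trajectory of $0$ for $u_0+v_n$ is within $\varepsilon$ of $\Phi_t(0)$.

For $\lambda$ in the sequence of Lemma 1, set
$$v=v_n+J(g^n)_\lambda,\qquad P=X^\lambda+\lambda P_n,\qquad\rho=\lambda\rho_n.$$
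As $\lambda\to0$, (2.2) and (2.3) give
$$\mathcal N(v)\le C\varepsilon+o(1),\qquad\|\operatorname{curl}v\|_{L^\infty}\le\|F\|_{L^\infty}+2\varepsilon+o(1),$$
with $C$ independent of $\varepsilon$. Also $|P(t)-\Phi_t(0)|+|\rho(t)|\le\varepsilon+o(1)$. Taking the antisymmetric part of the gradient in Lemma 1,
$$\tilde\omega(t,P(t)+\rho(t)\xi)\longrightarrow2\Omega+G_n(t,P_n(t)+\rho_n(t)\xi)$$
uniformly. A sufficiently small $\lambda$ proves the theorem. ∎

## 7. Proofs of Theorems A and B

### Detecting the loss of regularity

Fix $\varphi\in C_c^\infty(\mathbb D\cap\{|\xi_2|>1/2\})$, odd in $\xi_2$, with $\int\varphi\operatorname{sgn}\xi_2\,d\xi=1$. For $f\in H^{-1}(\mathbb D)$ and $1\le r\le\infty$, put
$$\mathcal Q_r(f)=\big\|\big(\langle f(2^{-k}\cdot),\varphi\rangle\big)_{k\ge0}\big\|_{\ell^r}.$$
This functional is lower semicontinuous and is unchanged by adding constants to $f$.

For $0<|\rho|\le1$,
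$$|\langle(\Delta_jf)(P+\rho\,\cdot),\varphi\rangle|\le C\min\{2^j|\rho|,(2^j|\rho|)^{-1}\}\|\Delta_jf\|_{L^\infty}.$$
The first bound uses $\int\varphi=0$ and Bernstein's inequality. For the second, with $j\ge0$, write $\Delta_jf$ as the divergence of a field of size $C2^{-j}\|\Delta_jf\|_{L^\infty}$ and integrate by parts. Young's inequality now yields
$$\mathcal Q_r\big((\operatorname{curl}u)(P+\rho\,\cdot)\big)\le C\|u\|_{B^1_{\infty,r}(U)}\qquad\text{if }P+\rho\mathbb D\subset U.\tag{7.1}$$
Similarly, $\mathcal Q_\infty(\omega(P+\rho\,\cdot))\le C\|\omega\|_{\mathrm{BMO}(U)}$.

Let $F_{H,n}(x)=H\max\{-1,\min\{1,2^nx\}\}$. The first $n$ pairings of $F_{H,n}(\xi_2)$ all equal $H$, so
$$\mathcal Q_r(F_{H,n}(\xi_2))\ge Hn^{1/r}.\tag{7.2}$$
Letting $H\to\infty$ shows that a vorticity universal in $U$ is not in $\mathrm{BMO}(U)$, and that its velocity is not in $B^1_{\infty,\infty}(U)$.

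### The category argument

We use open sets $\mathcal W\subset H^{-1}(\mathbb D)$ of two types:

* **Type A:** an open ball centred at $F(\xi_2)$, for some $F\in C([-1,1])$.
* **Type B:** a set $\{\mathcal Q_r>L\}$, with $r,L<\infty$.

For either type and any constant $c$, the set $\mathcal W$ contains a function $c+F_1(\xi_2)$ with $F_1$ continuous. For type B, (7.2) allows $\|F_1\|_{L^\infty}$ to be arbitrarily small.

Fix such a $\mathcal W$, a number $\varepsilon\in(0,1)$, and a set $U$ that is a disc or $\mathbb R^2$. Let $I\subset(0,\infty)$ be a compact interval. Call a datum *good on $I$* if, for every admissible solution and every $t\in I$ in its lifespan, there are $P,\rho$ with
$$0<|\rho|<\varepsilon,\qquad P+\rho\mathbb D\subset U,\qquad\omega(t,P+\rho\,\cdot)\in\mathcal W.$$
Let $\mathcal G(I)$ be the interior of the set of good data in the space of divergence-free $L^2$ fields.

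**Claim.** *For all $u_0\in\mathcal D$, $q>1$ and $\eta>0$, there is $v\in\mathcal D$ with $\mathcal N(v)<\eta$ and $u_0+v\in\mathcal G(I)$. For type B we may also require $\|\operatorname{curl}v\|_{L^\infty}<\eta$. If $U=\mathbb R^2$, we may require $v\in\mathcal D(O)$ for a prescribed disc $O$.*

*Proof.* Suppose first that some trajectory $\Phi_t(x_0)$ stays in $U$ for $t\in I$. If $U=\mathbb R^2$, any $x_0\in O$ will do. Choose $F_1$ with $\omega_0(x_0)+F_1(\xi_2)\in\mathcal W$, with small supremum norm in the case of type B. Apply Theorem C to $F_1$ with a sufficiently small tolerance.

For $t\in I$, the rescaled vorticities of the resulting smooth solution lie in $\mathcal W$, at a uniformly positive distance from its complement. We have $\min_I|\rho|>0$, and every $L^2$ field $v'$ satisfies
$$\|(\operatorname{curl}v')(P+\rho\,\cdot)\|_{H^{-1}(\mathbb D)}\le C|\rho|^{-2}\|v'\|_{L^2}.$$
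By (2.1), the same $P(t),\rho(t)$ work for every admissible solution whose datum is close enough to $u_0+v$ in $L^2$. Thus $u_0+v\in\mathcal G(I)$.

Now let $U$ be any disc. Conservation of $\|u\|_{L^2}$ and $\|\omega\|_{L^4}$ gives a bound $\|u'(t)\|_{L^\infty}\le C_0$, uniform in $t$ and over all $u_0'\in\mathcal D$ with $\mathcal N(u_0'-u_0)\le1$. Split $I$ into finitely many compact intervals $I_k$ of length less than $\operatorname{radius}(U)/C_0$. For every such datum, the particle at the centre of $U$ at the start of $I_k$ stays in $U$ throughout $I_k$.

Apply the first case successively to the intervals $I_k$. Take each perturbation small enough to preserve membership in the open sets $\mathcal G(I_k)$ already reached, and to keep the total size below $\min\{\eta,1\}$. The final datum lies in $\bigcap_k\mathcal G(I_k)\subset\mathcal G(I)$. ∎

The norms $\mathcal N$, as $q\downarrow1$, define the topology of $\mathcal X$. So for type A, the claim shows that $\mathcal G(I)\cap\mathcal Y$ is open and dense in $\mathcal Y$. Intersect these sets over the following countable families:

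* all $I=[1/n,n]$ and $\varepsilon=1/n$, with $n\ge2$;
* all discs $U$ with rational centre and radius;
* all balls $\mathcal W$ of rational radius centred at polynomials in $\xi_2$ with rational coefficients.

By Baire's theorem, the intersection is a dense $G_\delta$. For its elements, $\omega(t)$ is universal in every nonempty open set at every positive time. The symmetry $u(t)\mapsto-u(-t)$ gives a second residual set for negative times. Intersecting the two proves Theorem A(1).

For Theorem A(2), run the same argument in $\pm\bar u+\mathcal X(O)$, with $U=\mathbb R^2$.

For Theorem B, use the sets of type B with $r,L\in\mathbb N$. By the claim, the corresponding sets $\mathcal G(I)$ are open and dense in $\mathcal X^c$. When $U=\mathbb R^2$, they are also open and dense in $\pm\bar u+\mathcal X^c(O)$. On the resulting residual sets, (7.1) gives $\|u(t)\|_{B^1_{\infty,r}(U)}\ge L/C$ for all $r,L\in\mathbb N$ and all $t\ne0$. Since these spaces increase with $r$, Theorem B follows. ∎
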